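\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\spn}{span}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Quantization with non-degenerate singularities]{Geometric quantization of integrable systems with non-degenerate singularities in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
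In Kostant's model, the quantization of a real polarization is the cohomology of the sheaf of flat sections of a pre-quantum line bundle. We compute it for every proper singular Lagrangian fibration with non-degenerate singularities, in any dimension $2m$ and for all Williamson types. It vanishes outside degree $m$, and in degree $m$ it has an explicit presentation in terms of the Lagrangian Bohr--Sommerfeld leaves. A leaf $\T^{m-c}\times\R^c$ contributes the germs of smooth functions of $c$ variables if its fiber has no hyperbolic components, and the formal power series in $c$ variables if its fiber has no focus-focus components. This extends the theorem of Miranda, Presas and Solha on almost toric $4$-manifolds, proves precise forms of their two conjectures, and covers the Williamson types that those conjectures leave out.
\end{abstract}

\maketitle

\section{Introduction}

A real polarization with compact leaves has no non-zero global flat sections, and Kostant proposed to quantize it by the higher cohomology of the sheaf $\J$ of flat sections. For a regular fibration by Lagrangian tori, \'Sniatycki \cite{Sni} found one copy of $\C$ for each Bohr--Sommerfeld fiber. Hamilton \cite{Ha} showed that elliptic singularities add nothing. Hamilton and Miranda \cite{HaMi} showed that each hyperbolic point on a closed surface adds two spaces of power series.

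Focus-focus singularities were studied by Solha \cite{Solha} and then by Miranda, Presas and Solha \cite{MPS}. The main theorem of \cite{MPS} concerns a closed almost toric $4$-manifold: each regular Bohr--Sommerfeld fiber gives $\C$, and each node of a Bohr--Sommerfeld fiber gives $C^\infty(\R;\C)$. That paper ends with two conjectures in higher dimensions, for points with at most one hyperbolic or focus-focus component, and proposes no formula for the other types. To our knowledge even hyperbolic-hyperbolic fibers in dimension four have remained open. The K\"unneth formula of \cite{MiPr} requires a product with a factor of finite dimensional quantization, and the later work of Mir and Miranda \cite{MirMi} changes the model at the singularities in order to obtain finite dimensional spaces.

In this article we remove the restrictions on the dimension and on the Williamson type. Our main result, theorem \ref{main}, says that $H^n(M;\J)=0$ for $n\neq m=\frac12\dim M$, and presents $H^m(M;\J)$ by generators and relations. Each Lagrangian leaf $\ell$ is diffeomorphic to $\T^{m-c(\ell)}\times\R^{c(\ell)}$. For a closed manifold the presentation reduces to
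\begin{equation*}
\Q(M)\cong\bigoplus_{\ell}\E_{c(\ell)}\qquad\text{or}\qquad \Q(M)\cong\bigoplus_{\ell}\C[[u_1,\dots,u_{c(\ell)}]] \ ,
\end{equation*}
the first when there are no hyperbolic components and the second when there are no focus-focus components. The sums run over the finitely many Lagrangian Bohr--Sommerfeld leaves, and $\E_c$ is the ring of germs at $0$ of smooth functions $\R^c\to\C$. A fiber containing both kinds of components gives a space lying between these two. We assume neither a product structure near the singular fibers nor the topological stability condition of \cite{Zu}.

The result also corrects the four dimensional picture of \cite{MPS} in two respects. A node contributes germs, and not functions on a whole line. Moreover every node contributes, so the quantization cannot be made finite dimensional by a nodal slide or by a change of connection.

We restrict $\J$ to one fiber and cut the fiber into orbits. The cohomology becomes the homology of a finite cubical complex with coefficients in spaces of smooth germs. To prove the vanishing, we filter this complex so that each graded piece is carried by tori, up to homotopy, and is computed by a regular sequence. The local analysis follows \cite{HaMi} and \cite{Solha}, and the fan of a leaf is adapted from Zung and Minh \cite{ZuMi}.

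\section{Main definitions}

\subsection{Singular Lagrangian fibrations}

An integrable system on $(M^{2m},\omega)$ is a map $F=(f_1,\dots,f_m)$ whose components Poisson commute and are independent on a dense open set. Our sign convention is $\imath_{X_f}\omega=-\ud f$.

\begin{definition}\label{nondeg}
An integrable system has non-degenerate singularities if every point is the center of Darboux coordinates, $\omega=\sum\ud x_j\wedge\ud y_j$, in which $X_{f_1},\dots,X_{f_m}$ generate the same $C^\infty$-module as $X_{h_1},\dots,X_{h_m}$, where $h=(h_1,\dots,h_m)$ is a product of components of the following kinds:
\begin{equation*}
\begin{array}{ll}
h_j=x_j & \text{(regular),}\\
h_j=x_j^2+y_j^2 & \text{(elliptic),}\\
h_j=x_jy_j & \text{(hyperbolic),}\\
h_j+ih_{j+1}=\zeta=\bar zw,\quad z=x_j+ix_{j+1},\quad w=y_j+iy_{j+1} & \text{(focus-focus).}
\end{array}
\end{equation*}
The numbers $(k_e,k_h,k_f)$ of elliptic, hyperbolic and focus-focus components form the Williamson type of the point.
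\end{definition}

This is the normal form of Vey, Eliasson and Miranda \cite{Vey,El,MiZu} on which \cite{MPS} relies. We take it as the definition; see \cite{KuOs} for the status of its derivation from the infinitesimal condition in the smooth category.

\begin{definition}
A proper singular Lagrangian fibration is a proper surjection $\mathcal F:M\to N$ onto a locally compact Hausdorff space with the following property. The base is covered by open sets with topological embeddings $\chi$ into $\R^m$ such that the maps $F=\chi\circ\mathcal F$ are integrable systems, and their Hamiltonian vector fields generate the same module $\mathcal P$ on overlaps.
\end{definition}

Singularities are non-degenerate throughout. The fibration is \emph{almost toric} if $k_h=0$ at every point. Fibers need not be connected.

\subsection{Real geometric quantization}

Let $L$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$. A smooth section is \emph{flat} if it is parallel along $\mathcal P$, and $\J$ is the sheaf of flat sections. A function whose Taylor series vanishes will be called \emph{Taylor flat}.

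\begin{definition}
The quantization of $M$ is $\Q(M)=\bigoplus_nH^n(M;\J)$.
\end{definition}

The flows of $f_1,\dots,f_m$ define an action of $\R^m$, whose orbits are the \emph{leaves}. A Lagrangian leaf $\ell$ is a copy of $\R^m/\Gamma_\ell$ with $\Gamma_\ell$ discrete. We put
\begin{equation*}
V_\ell=\R^m/\spn\Gamma_\ell \ ,\qquad c(\ell)=\dim V_\ell \ .
\end{equation*}

\begin{definition}
A leaf is Bohr--Sommerfeld if $\nabla$ has trivial holonomy along it. For $b\in N$, the set of Lagrangian Bohr--Sommerfeld leaves in $\mathcal F^{-1}(b)$ is denoted by $BS(b)$.
\end{definition}

From sheaf theory \cite[chapter II]{KS} we use the Leray spectral sequence, the long exact sequence in compactly supported cohomology of a closed subset and its complement, and proper base change: the stalk of $R^n\mathcal F_*\J$ at $b$ is $H^n(\mathcal F^{-1}(b);\J)$. The restriction of $\J$ to a subset always means the inverse image sheaf, whose stalks are still germs on $M$.

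\section{A motivating example: the pinched torus}

Let $m=2$ and let $\Lambda$ be a compact connected focus-focus fiber with $n$ nodes. The stalk of $\J$ at a node is zero (lemma \ref{stalk} below). Hence $H^*(\Lambda;\J)$ is the compactly supported cohomology of the complement of the nodes, which consists of $n$ cylinders $S^1\times\R$.

On each cylinder $\J$ is locally constant. Its stalk is the ring $\E_2$ of germs in $(h_1,h_2)$, and its monodromy is multiplication by $\e^{2\pi ih_2}$. Multiplication by $\e^{2\pi ih_2}-1$ is injective on $\E_2$ with cokernel $\E_1$, and the factor $\R$ raises degrees by one. Therefore $H^2(\Lambda;\J)\cong\E_1^{\,n}$ and the other groups vanish. The holonomy of a loop passing through the nodes plays no role.

The same argument handles all almost toric fibers. At hyperbolic points the stalks of $\J$ are not zero, and most of the work below is due to them.

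\begin{remark}
We do not use the Kostant complex. If polarized forms are taken to be all alternating multilinear maps on $\mathcal P$, as in \cite{MPS}, that complex is not exact in top degree at a point of rank zero. Indeed, all the $\nabla_{X_{f_j}}s$ vanish at such a point, and so does every coboundary.
\end{remark}

\section{Preliminary results}

In this section and the next we fix a fiber $\Lambda=\mathcal F^{-1}(b)$ and a system $F$ around it with $F(\Lambda)=0$. Points of $\R^m$ near $0$ are denoted by $u$.

\subsection{The local model}\label{local}

A \emph{box} at $p\in\Lambda$ is a small chart as in definition \ref{nondeg} which is a product of intervals and discs of radius $2\delta$. In a box, $\ud F=a\,\ud h$ for an invertible matrix function $a$. Since $[X_{h_k},X_{f_i}]=0$, the matrix $a$ is constant along local leaves. Integration along rays from $p$ gives $F=\tilde ah$ with $\tilde a(p)=a(p)$. So $\Lambda=\{h=0\}$ in the box, and $a$ is constant on this set. In particular $\Lambda$ has finitely many leaves, and its points with $k_e>0$ form an open and closed subset containing no Lagrangian leaf.

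Trivialize $L$ so that $\nabla=\ud-i\alpha$, where $\alpha$ is the sum of the forms $\frac12(x_j\ud y_j-y_j\ud x_j)$ over the elliptic indices and $x_j\ud y_j$ over the others. Flat sections are then the solutions of
\begin{equation}\label{flat}
X_{h_j}s=ih_js \ ,\qquad j=1,\dots,m \ .
\end{equation}

Suppose $k_e=0$ at $p$. A \emph{branch} $\beta$ at $p$ is a local Lagrangian leaf in $\Lambda$. It amounts to one of the four half-axes in each hyperbolic component and one of the two punctured discs $\{w=0\}$, $\{z=0\}$ in each focus-focus component. If $k_f=0$ too, a \emph{sector} $\sigma$ at $p$ is a choice of an open quadrant in each hyperbolic component. Its closure contains $2^{k_h}$ branches.

Each branch has a local section $q_\beta$ of $h$ through it. We set $y_j=0$ in the regular components, and we set the coordinate along the chosen half-axis or disc equal to $\pm\delta$ or $\delta$. The map $F\circ q_\beta$ is a germ of diffeomorphism, and we use it to regard the $h_j$ as functions of $u$.

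For each singular component, exactly one of $\pm h_j$ has a flow that contracts $\beta$; here $h_j=\operatorname{Re}\zeta$ in the focus-focus case. We call this function $h_v$, where $v=\ud h_v(0)\in\R^m$ is the vector that generates its flow on $\Lambda$. These vectors $v$ are the \emph{vectors of the branch}. For a focus-focus component we also have the vector $r$ generating the $2\pi$-periodic flow of $\operatorname{Im}\zeta$.

The fibers of $h$ in a sector are connected. So $\tilde S_\sigma=F(\bar\sigma)$ is the germ of an orthant, given by one sign condition on each $h_v$, for any branch in $\bar\sigma$. For a germ of closed set $S$, let $\E(S)$ denote the smooth germs vanishing outside $S$.

The next lemma is in \cite{HaMi} for hyperbolic points of surfaces. Its first part is the circle action argument of \cite{Ha,Solha}.

\begin{lemma}\label{stalk}
If $k_e+k_f>0$ at $p$, then $\J_p=0$. Otherwise $\J_p\cong\bigoplus_\sigma\E(\tilde S_\sigma)$, where the summand of $\sigma$ consists of the flat germs supported in $\bar\sigma$.
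\end{lemma}

\begin{proof}
In the first case some $X_{h_j}$ has a periodic flow fixing $p$, say of period $t_0$. By \eqref{flat}, $s=\e^{it_0h_j}s$, so $s$ vanishes on a dense set.

In the second case take a hyperbolic index $j$ and expand $s\sim\sum s_{kl}x_j^ky_j^l$, the other variables being parameters. Equation \eqref{flat} reads $(l-k)s_{kl}=is_{k-1,l-1}$. This gives $s_{kk}=0$ directly, and $s_{kl}=0$ for $k\ne l$ by induction on $\min(k,l)$. Now $|s|$ is constant along the flow of $h_j$, which takes a point with $h_j\neq0$ to one with $|x_j|=|y_j|=|h_j|^{1/2}$. Hence $s=O(|h_j|^\nu)$ for every $\nu$, and $s$ is Taylor flat on $\{h_j=0\}$.

Thus $s$ is the sum of its restrictions to the sectors, and each of them is smooth. On $\sigma$, equation \eqref{flat} gives
\begin{equation*}
s=\psi(h)\exp i\Big(\sum_{\text{regular}}h_jy_j+\sum_{\text{hyperbolic}}h_j\log|y_j|\Big) \ .
\end{equation*}
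Restriction to a section of $h$ shows that $\psi$, extended by zero outside the orthant, is smooth. Conversely, any such $\psi$ gives a smooth section, because $1/|y_j|\le2\delta/|h_j|$.
\end{proof}

The formula also shows that $\J$ is locally constant along each leaf.

\subsection{The fan of a Lagrangian leaf}

For totally hyperbolic actions the following construction is due to Zung and Minh \cite[section 5]{ZuMi}.

\begin{lemma}\label{fan}
Let $\ell\subset\Lambda$ be a Lagrangian leaf, and let $\beta\subset\ell$ be a branch at $p$ with vectors $v_1,\dots,v_k$.
\begin{enumerate}
\item The stabilizer of $(p,\beta)$ in $\R^m$ is the sum of $\Gamma_\ell$ and the span of the $v_j$ and the vectors $r$.
\item The $v_j$ are independent in $V_\ell$. The cones they span, one for each orbit of pairs $(p,\beta)$, form a complete simplicial fan $\Sigma_\ell$ in $V_\ell$.
\end{enumerate}
\end{lemma}

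\begin{proof}
Let $\bar\ell$ be the space of all pairs $(p,\beta)$ with $\beta\subset\ell$, with the closed branches as charts. It is compact Hausdorff and contains $\ell$ as a dense open set. The torus $\T=\spn\Gamma_\ell/\Gamma_\ell$ acts on it, and $2\pi r\in\Gamma_\ell$ for each $r$.

An element fixing $(p,\beta)$ preserves the germ of the set of points of $\beta$ that tend to $p$ under the flow of $\sum v_j$. The flows of the $v_j$ and the $r$ are transitive on this set, which gives (1).

If $\sum t_jv_j\in\spn\Gamma_\ell$, its flow lies in a compact group fixing $(p,\beta)$. It then preserves arbitrarily small neighborhoods of that point, which forces all $t_j=0$.

Complete the $v_j$ to a basis of $V_\ell\cong\ell/\T$. By the normal form and (1), this identification extends to an equivariant local homeomorphism
\begin{equation*}
(-\infty,\infty]^k\times\R^{c(\ell)-k}\longrightarrow\bar\ell/\T \ ,
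\end{equation*}
sending $\{\infty\}^k\times\R^{c(\ell)-k}$ onto the orbit of $(p,\beta)$. It is injective, since it is injective on a dense open set. So a half-line $t\xi$, $t\to\infty$, accumulates at that orbit if and only if $\xi$ is in the relative interior of the cone of the $v_j$, and in that case it converges. As $\bar\ell/\T$ is compact Hausdorff, every $\xi\in V_\ell$ lies in exactly one such relative interior. The faces of a cone are the cones of the nearby orbits.
\end{proof}

We name a ray of $\Sigma_\ell$ by its vector $v$, and call it hyperbolic or focus-focus according to its component.

\subsection{Parallel transport}

For each Lagrangian leaf $\ell\subset\Lambda$ fix a local section $q_\ell$ of $F$ through a point of $\ell$, and a unitary trivialization of $L$ along $q_\ell$. Since $F$ is a submersion along $\ell$, a path in $\ell$ between two local sections extends to a smooth family of paths in the nearby leaves. The transport along them depends smoothly on $u$.

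In particular each $\gamma\in\Gamma_\ell=\pi_1(\ell)$ has a holonomy $\e^{iA_\gamma(u)}$, and $\ud A_\gamma(0)=\gamma$ by Stokes' theorem. If $\ell$ is Bohr--Sommerfeld we take $A_\gamma(0)=0$. Then
\begin{equation*}
Y_\ell=\{u:A_\gamma(u)=0\text{ for all }\gamma\in\Gamma_\ell\}
\end{equation*}
is a germ of submanifold of dimension $c(\ell)$, tangent to $\Gamma_\ell^\perp=V_\ell^*$.

For each ray $v$ of $\Sigma_\ell$ fix a box and a branch $\beta$ representing it. If $h_v(u)\ne0$, the \emph{crossing} of $v$ is the following path in a leaf over $u$. It goes from $q_\ell(u)$ to $q_\beta$, follows the flow of $h_v$ to the section $q_{\beta'}$ of another branch $\beta'\subset\ell'$, and goes on to $q_{\ell'}(u)$. In the hyperbolic case the flow takes time $\log(\delta^2/|h_v|)$. By \eqref{flat} the transport is $\e^{i\varphi}$ with
\begin{equation}\label{phase}
\varphi=h_v\log(1/|h_v|)+\text{a smooth germ} \ ,
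\end{equation}
where $\ell'$ and the smooth germ depend only on the sign of $h_v$. In the focus-focus case the time is $\log(\delta^2/|\zeta|)$, and we also follow the flow of $\operatorname{Im}\zeta$ for a time at most $2\pi$. Then $\varphi=h_v\log(1/|\zeta|)+\text{constant}+O(|u|)$. These are the usual logarithmic asymptotics of the actions (cf.\ \cite{HaMi,San}).

\begin{lemma}\label{loop}
Fix $\kappa>0$ and $n$, and let $u\ne0$ be small enough. A loop made of at least one and at most $n$ crossings, each with $h_v(u)\ge\kappa|u|$, has a holonomy $P$ with $|P-1|\ge|u|$.
\end{lemma}

\begin{proof}
Here $h_v$ and $|\zeta|$ are comparable to $|u|$. So $P=P_0\e^{i\theta}$, where $P_0$ belongs to a fixed finite set and $\theta=\sum h_v(u)\log(1/|u|)+O(|u|)$. As $u\to0$ we have $\theta\to0$ and $\theta/|u|\to\infty$. This gives the claim whether or not $P_0=1$.
\end{proof}

\subsection{Ideals of Taylor flat functions}

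Let $\rho\ge0$ be a $1$-Lipschitz germ on $(\R^c,0)$ with $\rho(0)=0$. Let $I(\rho)\subset\E_c$ consist of the germs such that, on some neighborhood of $0$, every derivative is $O(\rho^\nu)$ for every $\nu$. A smooth function on $\{\rho>0\}$ with these bounds extends by zero to an element of $I(\rho)$.

A smooth function on $\{\rho>0\}$ is \emph{tempered} if each of its derivatives is bounded by a power of $1/\rho$. Tempered functions act on $I(\rho')$ for all $\rho'\le\rho$.

We use Whitney partitions of unity \cite[theorem 1.4.10]{Ho}. If $\varepsilon\geq0$ has Lipschitz constant at most $1/4$, the set $\{\varepsilon>0\}$ has a partition of unity of bounded multiplicity, subordinate to balls of center $u_0$ and radius $\varepsilon(u_0)$, whose derivatives of order $k$ are uniformly $O(\varepsilon^{-k})$.

\begin{lemma}\label{lattice}
We have $I(\rho_1)\cap I(\rho_2)=I(\min(\rho_1,\rho_2))$ and $I(\rho_1)+I(\rho_2)=I(\max(\rho_1,\rho_2))$. In particular these ideals form a distributive lattice.
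\end{lemma}

\begin{proof}
Let $\rho=\max(\rho_1,\rho_2)$. Only the inclusion $I(\rho)\subset I(\rho_1)+I(\rho_2)$ needs proof. Take a Whitney partition with $\varepsilon=\rho/4$, and assign each ball to an index $i$ with $\rho_i=\rho$ at its center. On that ball $\rho_i\ge\rho/2$. So the part of $\psi\in I(\rho)$ carried by the balls of index $i$ lies in $I(\rho_i)$.
\end{proof}

\begin{lemma}\label{division}
Let $B_1,\dots,B_d$ be real tempered functions on $\{\rho>0\}$ such that $|\sum s_i\,\ud B_i|\ge|s|$ for all $s\in\R^d$. If $\rho'\le\rho$, the Koszul homology of $(B_1,\dots,B_d)$ on $I(\rho)/I(\rho')$ vanishes in positive degrees.
\end{lemma}

\begin{proof}
Let $W_j=\{\rho>0,\ B_1=\dots=B_j=0\}$. We claim that a germ $\psi\in I(\rho)$ vanishing on $W_j$ lies in $(B_1,\dots,B_j)I(\rho)$.

Fix $u_0$ near $0$ with $\rho_0=\rho(u_0)>0$. Complete $B=(B_1,\dots,B_j)$ by orthonormal linear coordinates along $\ker\ud B(u_0)$, to a map $\Phi$ with $\|\ud\Phi(u_0)^{-1}\|\le1$. The inverse function theorem gives exponents $2\leq\nu<\nu'$, independent of $u_0$, with the following properties. The map $\Phi$ has an inverse on the ball $D$ of radius $\rho_0^\nu$ about $\Phi(u_0)$. This inverse takes values within $\rho_0/2$ of $u_0$, and its derivatives are bounded by powers of $1/\rho_0$. The image of the concentric ball of radius $\rho_0^\nu/4$ contains the ball $D'$ of radius $\rho_0^{\nu'}$ about $u_0$.

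If $|B(u_0)|\le\rho_0^\nu/2$, Hadamard's integral formula in $D$ gives $\psi=\sum B_i\psi_i$ on $D'$. Otherwise $|B|\ge\rho_0^\nu/4$ on $D'$, and we take $\psi_i=B_i\psi/|B|^2$. In both cases each derivative of $\psi_i$ is $O(\rho_0^\mu)$ for every $\mu$, uniformly in $u_0$. A Whitney partition with $\varepsilon=\rho^{\nu'}$ patches these solutions and proves the claim.

Since $W_j\setminus W_{j+1}$ is dense in $W_j$, the claim shows that $B_{j+1}$ is injective on $I(\rho)/(B_1,\dots,B_j)I(\rho)$. So the Koszul homology of $I(\rho)$ is concentrated in degree zero, where it embeds in the functions on $W_d$. The same holds for $I(\rho')$, and therefore the map between the two groups of degree zero is injective. The long exact sequence finishes the proof.
\end{proof}

\section{Contribution from a singular fiber}

\subsection{The cubical complex}

\begin{definition}
A $k$-cube $Q$ is an $\R^m$-orbit of pairs $(p,\sigma)$, where $p\in\Lambda$ has type $(0,k,0)$ and $\sigma$ is a sector at $p$. Its corners are the orbits of triples $(p,\sigma,\beta)$ with $\beta\subset\bar\sigma$. Its facets are obtained by moving $p$ along one of the $2k$ half-axes bounding $\sigma$.
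\end{definition}

An element of $\R^m$ fixing such a point $p$ commutes with the linearized flows. So, transversally to the orbit, it preserves the $x_j$-axis and the $y_j$-axis of each hyperbolic component. Being symplectic, it acts on them by reciprocal factors. Hence it preserves $\sigma$ if and only if it preserves any given branch in $\bar\sigma$.

It follows that a $k$-cube has $2^k$ corners, and that the cubes form a finite cubical complex $K$, in which faces of one cube may be identified. The vertices of $K$ are the Lagrangian leaves of $\Lambda$. A corner at $\ell$ is the same as a cone of $\Sigma_\ell$ with only hyperbolic rays, together with a sign of $h_v$ for each ray. An oriented edge $e$ from $\ell$ to $\ell'$ starts at a ray $v_e$ of $\Sigma_\ell$ and ends at the ray $-v_e$ of $\Sigma_{\ell'}$.

For such an edge $\Gamma_\ell=\Gamma_{\ell'}$. Indeed, $\gamma\in\Gamma_\ell$ lies in $\Gamma_{\ell'}+\R v_e$ by lemma \ref{fan}. It acts by the factor $1$ on one axis, hence on both, so its component along $v_e$ is zero.

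The summands of lemma \ref{stalk} form a locally constant sheaf $\J_Q$ on each cube $Q$, with stalk $\E(\tilde S_Q)$. This stalk embeds equivariantly in the stalk of $\J$ along the branch of any corner. So the monodromy of $\gamma$ is multiplication by the holonomy $\e^{iA_\gamma}$ of the vertex at that corner. In particular the holonomies of all the vertices of $Q$ agree on $\tilde S_Q$, which contains $0$.

Thus $\Gamma$, $V$, $c$ and the Bohr--Sommerfeld condition are constant on each component of $K$. On a Bohr--Sommerfeld component we identify every $Y_\ell$ with $(V^*,0)$ by orthogonal projection. The set $Y_\ell\cap\tilde S_Q$ is the same for all vertices $\ell$ of $Q$, and we call its image $S_Q\subset V^*$. For an edge, $S_e$ is a half-space bounded by $\{h_{v_e}=0\}$. For a cube,
\begin{equation}\label{corner}
S_Q=\bigcap S_e \ ,\quad\text{over the $k$ edges at any one corner of $Q$.}
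\end{equation}

Let $P_e=\e^{i\varphi_e}$ be the transport \eqref{phase} along an oriented edge, as a function on the interior of $S_e$. It does not depend on the box or on the paths to it, because the holonomy of $\Gamma$ is trivial over $Y_\ell$. We may therefore compute the transports along the four sides of a square $Q$ in one box. This shows that their product around the square is $1$, and that for parallel sides $e,e'$ with the same direction
\begin{equation}\label{parallel}
v_e=v_{e'} \ ,\qquad \ud\varphi_e-\ud\varphi_{e'}\ \text{ is bounded on the interior of }S_Q \ .
\end{equation}

Let $C_k=\bigoplus_Q\E(S_Q)$, the sum being over the oriented $k$-cubes of the Bohr--Sommerfeld components, one orientation for each cube. An element of the summand of $Q$ may be recorded at any corner, and moving the corner along an edge $e$ multiplies it by $P_e$. The boundary $\partial:C_k\to C_{k-1}$ is the signed sum of the inclusions into the summands of the facets.

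\begin{proposition}\label{complex}
For every integer $k$, $H^{m-k}(\Lambda;\J)\cong H_k(C_\bullet)$.
\end{proposition}

\begin{proof}
Filter $\Lambda$ by the closed unions of leaves of bounded dimension. By lemma \ref{stalk}, $\J$ vanishes on the leaves with $k_e+k_f>0$. On a leaf of type $(0,k,0)$ it is the direct image of the sheaves $\J_Q$ on the cubes covering that leaf.

By lemma \ref{fan}, $Q\cong\T^{m-c}\times\R^{c-k}$, with fundamental group $\Gamma$. So $H_c^*(Q;\J_Q)$ is the Koszul cohomology of the germs $\e^{iA_\gamma}-1$ on $\E(\tilde S_Q)$, for $\gamma$ in a basis of $\Gamma$, with degrees raised by $c-k$. If the component is not Bohr--Sommerfeld, one of these germs is a unit and the cohomology vanishes. Otherwise they are unit multiples of the $A_\gamma$. The $A_\gamma$ and the $h_v$ defining $\tilde S_Q$ are part of a coordinate system, by lemma \ref{fan}. Hadamard's lemma then shows that the only cohomology is $\E(S_Q)$, in degree $(m-c)+(c-k)=\dim Q$.

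As for a cell complex, $H^*(\Lambda;\J)$ is therefore computed by these groups and the connecting maps between them. A facet of $Q$ is a copy of $Q\times\R$, the second factor being the flow of a vector $v$, and $Q$ is attached at the end $+\infty$. The summand of a sector restricts to zero along the half-axes that do not bound it. So the connecting map is a signed sum of the maps induced by the inclusions of stalks into the facets.

Orient $\spn\Gamma$ and $V$ on each component. An orientation of the cube, that is, of the span of its vectors, then orients the manifold $Q$. Opposite facets have opposite vectors, so the signs are those of the cubical boundary, up to a sign depending only on the degree.
\end{proof}

\subsection{Vanishing below the middle degree}

Fix a Bohr--Sommerfeld component of $K$. For a set $T$ of its edges, let $K_T$ be the subcomplex of the cubes all of whose edges are in $T$. We call $T$ \emph{admissible} if:
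\begin{enumerate}
\item[(a)] of the two ends of edges at each hyperbolic ray, at most one belongs to an edge in $T$;
\item[(b)] whenever the edges at one corner of a cube are in $T$, so are all its edges.
\end{enumerate}

As for rhombic tilings, a \emph{zone} of $K_T$ is a class of oriented edges under the relation generated by being parallel sides of a square of $K_T$. The edges of a zone $Z$ share a vector $v_Z\in V$. We keep one of each pair of mutually reverse zones. The signed number $n_Z(\gamma)$ of edges of $Z$ in a loop $\gamma$ depends only on the homotopy class of $\gamma$.

\begin{lemma}\label{torus}
Let $T$ be admissible and let $K'$ be a component of $K_T$. Then $K'$ is homotopy equivalent to a torus, possibly a point, and $\gamma\mapsto(n_Z(\gamma))_Z$ is injective on $\pi_1(K')$. Moreover there is $\kappa>0$ such that, for all $\gamma\in\pi_1(K')\otimes\R$ and all positive numbers $\lambda_Z$,
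\begin{equation}\label{ineq}
\Big|\sum_Zn_Z(\gamma)\lambda_Zv_Z\Big|\ge\kappa\sum_Z|n_Z(\gamma)|\lambda_Z \ .
\end{equation}
\end{lemma}

\begin{proof}
We thicken $K'$ to a flat manifold. Let $\ell$ be a vertex and $v$ a ray of $\Sigma_\ell$. Put $\lambda_v=\lambda_Z$ if $v$ carries an edge of $T$ in the zone $Z$ or its reverse, and $\lambda_v=\infty$ otherwise. This is well defined by (a). Let $X_\ell\subset V$ be the union, over the cones of $\Sigma_\ell$, of the polyhedra
\begin{equation*}
\Big\{\sum t_vv:\ 0\le t_v\le\lambda_v/2\Big\} \ .
\end{equation*}

For each edge of $T$, from $\ell$ to $\ell'$ with vector $v$, glue the face $\{t_v=\lambda_v/2\}$ of $X_\ell$ to the face $\{t_{-v}=\lambda_v/2\}$ of $X_{\ell'}$ by the translation $-\lambda_vv$. To see that the faces match, represent a cone containing $v$ by a pair $(p,\beta)$. In the component of $v$, replace the half-axis of $\beta$ by the other side of the quadrant of the edge. This gives a cone of $\Sigma_{\ell'}$ in which $v$ becomes $-v$ and the other vectors are unchanged. By (b), their numbers $\lambda$ are unchanged too.

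Call the glued space $X$. Consider a point at which exactly $k$ of the coordinates $t_v$ are maximal. By (b) the corresponding rays form a corner of a $k$-cube of $K'$, and the pieces meeting at the point are those of its $2^k$ corners. Their union is locally the product of an open set in the span of these $k$ vectors with an open set in the link of their cone, where the link is the union of the complementary faces of the cones containing it. Since the fan is complete and simplicial, the link projects homeomorphically onto the quotient of $V$ by that span. So the union is an open set of $V$, and $X$ is a manifold whose transition maps are translations.

Shrinking the coordinates with $\lambda_v=\infty$ retracts $X$ onto a copy of $K'$. The sum of those coordinates is a proper Lipschitz function, so $X$ is complete. Hence its universal cover is $V$, and $\pi_1(K')$ acts faithfully as a discrete group of translations. The translation of $\gamma$ is $\tau(\gamma)=\sum n_Z(\gamma)\lambda_Zv_Z$. This proves the first two claims.

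For a zone $Z$, take on each $X_\ell$ the sum of the forms $\ud t_v$ over the rays where an edge of $Z$ starts, minus the sum over the rays where one ends. These piecewise constant forms glue to a closed form on $X$ with periods $n_Z(\gamma)\lambda_Z$. Its norm is bounded by a constant $C$ depending only on the fans. Its primitive on $V$ is thus $C$-Lipschitz, and $|n_Z(\gamma)|\lambda_Z\le C|\tau(\gamma)|$. Summing over $Z$ gives \eqref{ineq} for integral $\gamma$. Homogeneity and continuity give it for real $\gamma$.
\end{proof}

\begin{theorem}\label{vanishing}
$H^n(\Lambda;\J)=0$ for $n\ne m$.
\end{theorem}

\begin{proof}
By proposition \ref{complex} we must show that $H_k(C_\bullet)=0$ for $k>0$. We work on one component of $K$.

\emph{Step 1: a filtration.} Let $\rho_e$ be the distance to the complement of $S_e$, so that $\E(S_e)=I(\rho_e)$. By \eqref{phase}, $\varphi_e$ and $P_e^{\pm1}$ are tempered on $\{\rho_e>0\}$. For $T\neq\emptyset$ put
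\begin{equation*}
\rho_T=\min_{e\in T}\rho_e \ ,\qquad\rho_T'=\max_{e\notin T}\rho_{T\cup\{e\}} \ ,\qquad I_T=I(\rho_T) \ ,\qquad G_T=I(\rho_T)/I(\rho'_T) \ ,
\end{equation*}
an empty maximum being zero. Put $I_\emptyset=\E_c$. By \eqref{corner} the summand of $Q$ in $C_\bullet$ is $I_{T(Q)}$, where $T(Q)$ is the set of edges of $Q$.

List all sets of edges as $T_1,T_2,\dots$ in order of non-increasing size. Let the $n$-th term of the filtration be, in the summand of $Q$, the sum of the $I_{T_i}$ with $i\le n$ and $T_i\supset T(Q)$. These are subcomplexes.

Let $T=T_n$. If $T=\emptyset$, the $n$-th quotient lives in degree zero. Otherwise, note that every earlier set contains an edge outside $T$, and that all the sets $T\cup\{e\}$ with $e\notin T$ occur earlier. By lemma \ref{lattice}, the $n$-th quotient has the summand $G_T$ on each cube of $K_T$ and zero on the others. So it is the cellular chain complex of $K_T$ with local coefficients $G_T$ and transports $P_e$. It suffices to show that this complex has no homology in positive degrees, and we may assume $G_T\neq0$.

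\emph{Step 2: $T$ is admissible.} The two edges at a ray have complementary half-spaces. If both were in $T$, then $I_T$ would vanish. This gives (a). If the edges at a corner of $Q$ are in $T$ and $e$ is any edge of $Q$, then $I_T\subset\E(S_Q)\subset\E(S_e)$ by \eqref{corner}. So $I_{T\cup\{e\}}=I_T$, and $G_T\neq0$ forces $e\in T$. This gives (b).

\emph{Step 3: the holonomies are independent.} Let $K'$ be a component of $K_T$. Choose edge loops $\gamma_1,\dots,\gamma_d$ forming a basis of $\pi_1(K')$, and put $B_j=\sum_{e\in\gamma_j}\varphi_e$. By lemma \ref{torus}, the homology of $K'$ with coefficients $G_T$ is the Koszul homology of the functions $\e^{iB_j}-1$ on $G_T$.

Each $B_j$ is tempered on $\{\rho_T>0\}$ and has a limit at $0$. If some $\e^{iB_j}$ has a limit other than $1$, then $\e^{iB_j}-1$ acts invertibly and all the homology vanishes. Otherwise we subtract multiples of $2\pi$ so that $B_j\to0$. Then $\e^{iB_j}-1$ is $B_j$ times a tempered function with tempered inverse, so we may use the $B_j$ instead.

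Choose an edge $e_Z$ in each zone and put $\lambda_Z(u)=\log(1/|h_{v_{e_Z}}(u)|)$, which tends to infinity as $u\to0$ in $\{\rho_T>0\}$. By \eqref{phase}, $\ud\varphi_{e_Z}=\lambda_Z(u)(v_Z+o(1))$. Let $s\in\R^d$ be a unit vector and $\gamma=\sum s_j\gamma_j$. By \eqref{parallel},
\begin{equation*}
\sum_js_j\,\ud B_j=\sum_Zn_Z(\gamma)\,\ud\varphi_{e_Z}+O(1)=\sum_Zn_Z(\gamma)\lambda_Z(u)\big(v_Z+o(1)\big)+O(1) \ ,
\end{equation*}
uniformly in $s$. By \eqref{ineq} the norm of this covector is at least
\begin{equation*}
(\kappa-o(1))\sum_Z|n_Z(\gamma)|\lambda_Z(u)-O(1) \ .
\end{equation*}
The integer matrix $(n_Z(\gamma_j))$ has rank $d$, so $\sum_Z|n_Z(\gamma)|$ is bounded below by a positive constant. Hence the norm exceeds $1$ near $0$, and lemma \ref{division} applies.
\end{proof}

\subsection{The middle degree}

Write $\Q_b=H^m(\Lambda;\J)$. For $\ell\in BS(b)$, we regard $\E_{c(\ell)}$ as the ring of germs on $Y_\ell$, and we write $\psi[\ell]$ for its elements.

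\begin{theorem}\label{top}
There is an isomorphism
\begin{equation}\label{presentation}
\Q_b\cong\Big(\bigoplus_{\ell\in BS(b)}\E_{c(\ell)}\Big)\Big/\spn\big\{\psi[\ell]-P_e\psi[\ell']\big\} \ ,
\end{equation}
where $e$ runs over the edges from $\ell$ to $\ell'$ and $\psi$ over $\E(S_e)$. Taylor expansion induces a surjection
\begin{equation}\label{taylor}
\Q_b\longrightarrow\bigoplus_{\ell\in BS(b)}\C[[u_1,\dots,u_{c(\ell)}]] \ .
\end{equation}
Its kernel is a direct sum over the Bohr--Sommerfeld components of $K$.
\begin{enumerate}
\item A component with no focus-focus rays contributes zero to the kernel.
\item A component with $c=1$ has an even number $2n$ of focus-focus rays. It contributes $n$ copies of the ideal $\E_1^\infty\subset\E_1$ of Taylor flat germs.
\end{enumerate}
\end{theorem}

\begin{proof}
The right side of \eqref{presentation} is $H_0(C_\bullet)$. The relations are Taylor flat at $0$, so \eqref{taylor} is well defined, and it is onto by Borel's theorem. Its kernel consists of the classes of Taylor flat germs.

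(1) We may assume $c>0$. Let $\xi\in V^*$ be a unit vector. As the fans are complete, we can choose at each vertex a ray $v$ with $\langle\xi,v\rangle>0$. This ray is hyperbolic, and we take its edge on the side $h_v>0$. On a conic neighborhood $U$ of $\xi$, near $0$, all the chosen rays satisfy $h_v\ge\kappa|u|$ for some $\kappa>0$.

A Taylor flat germ supported in $U\cup\{0\}$ can be moved along the chosen edges without changing its class. From any vertex these edges lead into a cycle. Let $P$ be its holonomy. On $U$ the derivatives of $P$ are bounded by powers of $1/|u|$, and $|P-1|\geq|u|$ by lemma \ref{loop}. So once our germ is moved to the cycle, it has the form $(P-1)\psi$ with $\psi$ Taylor flat and with the same support. Moving $\psi$ once around the cycle shows that this class is zero. Finally, a partition of unity on the unit sphere splits every Taylor flat germ into finitely many germs of this kind.

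(2) A Taylor flat germ in one variable is the sum of a germ supported in $\{u\ge0\}$ and one supported in $\{u\le0\}$. The relations respect this splitting. Each vertex has two rays, and each hyperbolic ray carries exactly one edge with $S_e=\{u\ge0\}$. These edges therefore form disjoint circles and arcs, where an arc may be a single vertex. The arcs end at the focus-focus rays, so there are $n$ of them. A circle contributes zero as in (1), and an arc contributes one copy of $\E(\{u\ge0\})$. The same holds for $\{u\le0\}$.
\end{proof}

\section{Singular Lagrangian fibrations in any dimension}

\begin{lemma}\label{discrete}
The set of $b\in N$ with $BS(b)\ne\emptyset$ is closed and discrete.
\end{lemma}

\begin{proof}
Fix any fiber $\Lambda=F^{-1}(0)$, and suppose that a Lagrangian Bohr--Sommerfeld leaf $\tilde\ell$ lies over a small $u\ne0$. By properness it meets one of finitely many boxes covering $\Lambda$. If that box had an elliptic component, $\tilde\ell$ would contain a circle of holonomy $\e^{i\pi h_j}$ with $h_j$ small and positive, which is impossible. So, flowing in the box, $\tilde\ell$ meets some $q_\beta$. It therefore contains $q_\ell(u)$ for some Lagrangian leaf $\ell\subset\Lambda$.

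Then $\e^{iA_\gamma(u)}=1$ for all $\gamma\in\Gamma_\ell$. For small $u$ this forces $\ell$ to be Bohr--Sommerfeld and $u\in Y_\ell$. Since $Y_\ell$ is tangent to $V_\ell^*$ and $\Sigma_\ell$ is complete, some ray has $h_v(u)\ge\kappa|u|$, with $\kappa>0$ depending only on $\Lambda$. Crossing it leads to a point $q_{\ell'}(u)\in\tilde\ell$, where we repeat the argument. As $\Lambda$ has finitely many leaves, we obtain a loop in $\tilde\ell$ with a bounded number of crossings. Its holonomy is not $1$ by lemma \ref{loop}, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\mathcal F:M^{2m}\to N$ be a proper singular Lagrangian fibration with non-degenerate singularities of arbitrary Williamson types, endowed with a pre-quantum line bundle. Then $H^n(M;\J)=0$ for $n\neq m$, and
\begin{equation*}
\Q(M)=H^m(M;\J)\cong\prod_{b:\ BS(b)\ne\emptyset}\Q_b \ ,
\end{equation*}
with $\Q_b$ given by \eqref{presentation}. Each set $BS(b)$ is finite, and the product is finite if $M$ is closed. Moreover:
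\begin{enumerate}
\item if $k_h=0$ along the fiber over $b$, then $\Q_b\cong\bigoplus_{\ell\in BS(b)}\E_{c(\ell)}$;
\item if $k_f=0$ along the fiber over $b$, then $\Q_b\cong\bigoplus_{\ell\in BS(b)}\C[[u_1,\dots,u_{c(\ell)}]]$;
\item in all cases $\Q_b$ is a quotient of the first of these spaces and surjects onto the second.
\end{enumerate}
These descriptions of $\Q_b$ are linear over the germs of smooth functions of $F$, which act on the summand of $\ell$ by restriction to $Y_\ell$.
\end{theorem}

\begin{proof}
By proper base change and theorem \ref{vanishing}, $R^n\mathcal F_*\J=0$ for $n\ne m$. The stalks of $R^m\mathcal F_*\J$ are the $\Q_b$. By theorem \ref{top} and lemma \ref{discrete} they vanish outside a closed discrete set. So this sheaf has no higher cohomology, and its sections are the product of its stalks. The Leray spectral sequence gives the first assertion.

In case (1) the complex $K$ has no edges. Cases (2) and (3) are in theorem \ref{top}. Every map used commutes with multiplication by functions of $F$.
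\end{proof}

For a fiber that has both hyperbolic and focus-focus components and leaves with $c\ge2$, we give no closed formula beyond the presentation \eqref{presentation}. In dimension four this is not needed, as corollary \ref{four} shows.

\begin{corollary}\label{fixed}
Let $p$ be a point of rank zero and type $(0,k_h,k_f)$. Every Lagrangian leaf with a branch at $p$ is Bohr--Sommerfeld and has $c=k_h+k_f$. In particular $\Q(M)$ is infinite dimensional for every pre-quantum line bundle.
\end{corollary}

\begin{proof}
The vectors $v$ and $r$ of the branch form a basis of $\R^m$. By lemma \ref{fan}, $\spn\Gamma_\ell$ is then spanned by the $r$. The rotations act freely on the branch, so the vectors $2\pi r$ generate $\Gamma_\ell$. By \eqref{flat} their holonomies are $\e^{2\pi i\operatorname{Im}\zeta}=1$. Now apply theorem \ref{main}(3).
\end{proof}

\begin{corollary}\label{four}
If $\dim M=4$ and the fiber over $b$ has $n$ focus-focus points, there is an exact sequence
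\begin{equation*}
0\longrightarrow(\E_1^\infty)^n\longrightarrow\Q_b\longrightarrow\bigoplus_{\ell\in BS(b)}\C[[u_1,\dots,u_{c(\ell)}]]\longrightarrow0 \ .
\end{equation*}
A closed almost toric $4$-manifold with $n_0$ regular Bohr--Sommerfeld tori and $n$ focus-focus points in total has $\Q(M)\cong\C^{n_0}\oplus\E_1^{\,n}$.
\end{corollary}

\begin{proof}
Each focus-focus point gives two rays, and by corollary \ref{fixed} they belong to Bohr--Sommerfeld leaves with $c=1$. The sequence follows from theorem \ref{top}. In the almost toric case each non-compact Lagrangian leaf has two such rays, so there are $n$ of these leaves.
\end{proof}

We turn to the setting of the conjectures of \cite{MPS}. A leaf of type $(0,1,0)$ is \emph{twisted} if some element of the stabilizer of a point reverses both axes.

\begin{corollary}\label{conj}
Let $M$ be closed, with $k_h+k_f\le1$ at every point and $n_0$ Bohr--Sommerfeld Lagrangian tori. Among the singular leaves in the closure of a Lagrangian Bohr--Sommerfeld leaf, let $n_f$ be the number of type $(0,0,1)$, and let $n_t$ and $n_h$ be the numbers of twisted and untwisted ones of type $(0,1,0)$. Then, as vector spaces,
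\begin{equation*}
\Q(M)\cong\C^{n_0}\oplus\E_1^{\,n_f}\oplus\C[[u]]^{\,2n_h+n_t} \ .
\end{equation*}
The leaves counted by $n_f$ and $n_h$ are exactly the Bohr--Sommerfeld leaves of their kinds.
\end{corollary}

\begin{proof}
The fans are complete, so $c(\ell)\le1$ for all $\ell$. The branches at a hyperbolic leaf are joined by edges, so their leaves are all Bohr--Sommerfeld or none is. At a focus-focus or untwisted hyperbolic leaf $O$, the stabilizer of a point preserves each branch. By lemma \ref{fan}(1), the loops given by $\Gamma_\ell$ generate $\pi_1(O)$ for each adjacent $\ell$. By continuity they have the same holonomy on $O$ and on $\ell$. So $O$ is Bohr--Sommerfeld if and only if $\ell$ is.

A leaf with $c=1$ has two rays. A focus-focus leaf or a twisted leaf accounts for two rays, and an untwisted one for four. Hence there are $n_f+n_t+2n_h$ Bohr--Sommerfeld leaves with $c=1$. By theorem \ref{top} the kernels of the maps \eqref{taylor} add up to $(\E_1^\infty)^{n_f}$. Finally, $\E_1\cong\E_1^\infty\oplus\C[[u]]$ as vector spaces.
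\end{proof}

Both $\E_1$ and $C^\infty(\R;\C)$ have the dimension of the continuum. So, as an isomorphism of vector spaces, the case $k_h=0$ is the first conjecture of \cite{MPS}. The general case is their second conjecture, provided that a fiber with twisted leaves is counted according to its Lagrangian leaves. Theorem \ref{main} is finer, since it also gives the module structure. For instance, a function of $F$ vanishing near a focus-focus value annihilates the contribution of that fiber, which would not be so for functions on a whole line.

\section{Examples}

\subsection{K3 surfaces and their products}

Let $M$ be a pre-quantizable K3 surface with an almost toric fibration having $24$ nodes and $n_0$ regular Bohr--Sommerfeld fibers. By corollary \ref{four},
\begin{equation*}
\Q(M)\cong\C^{n_0}\oplus\E_1^{\,24} \ ,
\end{equation*}
wherever the nodes lie in the base. If $M'$ is another such surface, with $n_0'$ regular Bohr--Sommerfeld fibers, then $M\times M'$ has points of type $(0,0,2)$. A product of leaves is Bohr--Sommerfeld exactly when both factors are, so
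\begin{equation*}
\Q(M\times M')\cong\C^{n_0n_0'}\oplus\E_1^{\,24(n_0+n_0')}\oplus\E_2^{\,576} \ .
\end{equation*}
The natural map $\E_1\otimes\E_1\to\E_2$ is not onto. The K\"unneth formula therefore does need a completion, as was anticipated in \cite{MPS}.

\subsection{Hyperbolic-hyperbolic points}

A Morse function with $n$ saddles on a closed surface has $2n$ non-compact leaves. They are lines, hence Bohr--Sommerfeld. With $n_0$ regular Bohr--Sommerfeld circles we obtain $\C^{n_0}\oplus\C[[u]]^{2n}$, which is the theorem of \cite{HaMi}. The product of two such surfaces has points of type $(0,2,0)$, and its quantization is
\begin{equation*}
\C^{n_0n_0'}\oplus\C[[u]]^{\,2(n_0n'+n_0'n)}\oplus\C[[u_1,u_2]]^{\,4nn'} \ .
\end{equation*}

\subsection{The spherical pendulum}

The energy-momentum map of the spherical pendulum is proper, and the unstable equilibrium is its only focus-focus point. Its fiber contributes $\E_1$ for all positive values of the mass, the length and the gravitational acceleration.

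Thus an infinite dimensional contribution of this kind can only be removed by changing the definition of the quantization. Theorem \ref{main} suggests one way to do so. Let $\mathfrak m_b$ be the ideal of germs of functions of $F$ vanishing at $b$. The relations in \eqref{presentation} vanish at the origin, so $\Q_b/\mathfrak m_b\Q_b\cong\C^{BS(b)}$. For every Williamson type, this quotient has exactly one dimension for each Lagrangian Bohr--Sommerfeld leaf.

\end{document}
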